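\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\non}{\overline{e}}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\dr}{dr}

\begin{document}

\title{Counting Equitable Colorings: The Minimum Number of Clique Factors in the Hajnal--Szemer\'edi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 1970, Hajnal and Szemer\'edi proved that an $n$-vertex graph of minimum degree at least $(1-1/r)n$ has a $K_r$-factor whenever $r$ divides $n$. For $r=2$, Cuckler and Kahn determined how few such factors there can be, up to a factor of $e^{o(n)}$. For $r\geq 3$ the answer was known only up to an exponential factor. We show that for every fixed $r$ the minimum is
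$$\left((1+o(1))\frac{n}{er}\right)^{(r-1)n/r}.$$
Thus, the balanced complete $r$-partite graph is asymptotically extremal, while the random graph, which had been proposed for $r=3$, is not. We also give a bound for every larger minimum degree, and it is sharp for Tur\'an graphs. Our main tool is a random independent set in the complement which has large entropy and contains all vertices with the same probability. We construct it by treating neighborhoods as lists and imposing a weighted rule that resembles the one that defines proportional choosability.

\medskip

\noindent {\bf Keywords.} equitable coloring, clique factor, proportional choosability, entropy.

\noindent \textbf{Mathematics Subject Classification.} 05C15, 05C30, 05C35, 05C70.
\end{abstract}

\section{Introduction}\label{intro}

This paper is about the number of colorings whose existence is guaranteed by the Hajnal--Szemer\'edi Theorem. Our graphs are finite and simple, and our logarithms are natural. We write $N[v]$ for the closed neighborhood of $v$, $G+G'$ for a disjoint union, and $\non(A)$ for the number of pairs of nonadjacent vertices in a set $A$.

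\subsection{Equitable Colorings and Clique Factors}

A proper coloring of $G$ with colors $1,\ldots,k$ is \emph{equitable} when no two of its $k$ classes differ in size by more than one. Let $\eq(G,k)$ denote the number of such colorings. In 1970, Hajnal and Szemer\'edi extended a theorem of Corr\'adi and Hajnal~\cite{CH63} as follows (see~\cite{KK08} and~\cite{D26} for shorter proofs).

\begin{thm}[\cite{HS70}]\label{thm: HS}
If $\Delta(G)<k$, then $\eq(G,k)\geq 1$.
\end{thm}

A \emph{$K_r$-factor} of a graph is a partition of its vertex set into cliques of order $r$. If $G$ has $n=rk$ vertices, then its complement $\overline{G}$ has exactly $\eq(G,k)/k!$ different $K_r$-factors. Also, $\Delta(G)<d$ holds if and only if $\delta(\overline{G})\geq n-d$. So, Theorem~\ref{thm: HS} says that minimum degree $(1-1/r)n$ forces a $K_r$-factor. Most earlier work on counting uses the language of factors, but our proofs will use the language of colorings.

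\subsection{Counting Clique Factors}

How many $K_r$-factors must a graph with minimum degree at least $(1-1/r)n$ have? For $r=2$ the answer is known. In 2009, improving on work of S\'ark\"ozy, Selkow, and Szemer\'edi~\cite{SSS03}, Cuckler and Kahn proved the following result along with its analogue for Hamiltonian cycles.

\begin{thm}[\cite{CK09}]\label{thm: CK}
A graph of even order $n$ and minimum degree $\delta\geq n/2$ has at least $(\delta/e)^{n/2}e^{-o(n)}$ perfect matchings.
\end{thm}

Random graphs show that this is sharp. The case $r=3$ was taken up by Allen, B\"ottcher, Corsten, Davies, Jenssen, Morris, Roberts, and Skokan~\cite{AB24}. They proved that minimum degree $2n/3$ forces $(cn/\sqrt{\log n})^{2n/3}$ triangle factors for some $c>0$. They also suggested that the truth might be given by the random graph of density $2/3+o(1)$, in which the expected number of triangle factors is
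\begin{equation}\label{eq: random}
\left((1+o(1))\frac{2n}{3\sqrt{3}\,e}\right)^{2n/3},
\end{equation}
and they posed the removal of the logarithm as a first step. That step was carried out by Pham, Sah, Sawhney, and Simkin~\cite{PS22}, who obtained $(c_rn)^{(r-1)n/r}$ factors for every $r$, with an unspecified constant $c_r>0$. As far as we know, the best constant has not been determined for any $r\geq 3$.

There are sharp counting results in related settings. Kwan, Safavi, and Wang~\cite{KS24} and Joos and Xie~\cite{JX26} extended the entropy method of~\cite{CK09} to perfect matchings and tight Hamiltonian cycles in hypergraphs. Their results assume degree conditions which the hypergraph of $r$-cliques need not satisfy. Kuchukova, Perkins, and Povill~\cite{KP26} studied random equitable $k$-colorings when $k>2\Delta(G)$.

\subsection{Proportional Independent Sets}

Our approach shares its use of padding with work of Kaul, Mudrock, Pelsmajer, and Reiniger~\cite{KM19}. A \emph{$k$-assignment} $L$ gives each vertex a list of $k$ colors, and the \emph{multiplicity} $\eta(c)$ counts the lists that contain $c$. In their notion of proportional choosability, the color $c$ must receive its share $\eta(c)/k$ of the vertices, up to rounding. To realize these shares, they add isolated vertices and split each color into \emph{hues} of multiplicity exactly $k$. The incidence between lists and hues is then regular, so a perfectly balanced layer can be removed from it.

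We seek a similar balance with the vertices themselves as the colors. Suppose $G$ has $rk$ vertices and $\Delta(G)<k$, and choose a $k$-assignment with $N[v]\subseteq L(v)\subseteq V(G)$. We can build an independent set of size $r$ by picking a vertex $v$, deleting $L(v)$, and continuing in what remains. If each color has multiplicity $k$, then a uniform choice of $v$ treats all vertices alike. In general, we restore this balance by giving each list $L(v)$ a weight $q(v)$ such that
$$q(c)=\frac{\eta_q(c)}{k},\qquad\text{where}\qquad \eta_q(c)=\sum_{v\,:\,c\in L(v)}q(v).$$
In the language of~\cite{KM19}, we repeat the lists so that each color $c$ has as many hues as there are copies of $L(c)$. These weights lead to the central object of the paper.

A \emph{proportional independent $r$-set} of an $n$-vertex graph $G$ is a random independent set $S$ that always has size $r$ and satisfies $\Pr(v\in S)=r/n$ for every $v\in V(G)$. A uniformly chosen class of an equitable $k$-coloring of a graph on $rk$ vertices is an example, but its entropy $\Ent(S)$ is only $\log k$. We will find one with entropy at least $r\log k$.

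\subsection{Results and Questions}

We state our results in the course of describing how the paper is arranged. For $r\in\N$ and $0\leq x\leq 1$, let
$$\phi_r(x)=\prod_{i=1}^{r-1}\frac{r-ix}{r-i}.$$
Note that $\phi_r(x)\geq\phi_r(1)=1$. Our main result is the following.

\begin{thm}\label{thm: main}
For every $r\in\N$ and $\eps>0$ there is a $k_0$ with the following property. If $k\geq k_0$ and $d\leq k$ are positive integers, and $G$ is a graph on $rk$ vertices with $\Delta(G)<d$, then
$$\eq(G,k)\geq e^{-\eps k}\,(k!)^r\,\phi_r(d/k)^k.$$
\end{thm}

In particular, the hypothesis $\Delta(G)<k$ yields $(k!)^re^{-o(k)}$ equitable $k$-colorings, and $r$ disjoint copies of $K_k$ have exactly $(k!)^r$. The case $r=2$ of Theorem~\ref{thm: main} is Theorem~\ref{thm: CK}. In Section~\ref{prelim} we collect our tools and check that the bound is sharp for disjoint unions of cliques. This gives the answer to the question above.

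\begin{cor}\label{cor: factors}
Fix $r\geq2$, and let $n$ be divisible by $r$. The minimum number of $K_r$-factors in an $n$-vertex graph with minimum degree at least $(1-1/r)n$ is
$$\left((1+o(1))\frac{n}{er}\right)^{(r-1)n/r}.$$
More generally, fix an integer $t\geq r$, and let $n$ be divisible by $t$ as well. Among $n$-vertex graphs with minimum degree at least $(1-1/t)n$, the balanced complete $t$-partite graph has the fewest $K_r$-factors, up to a factor of $e^{o(n)}$.
\end{cor}

For triangles, the best constant is therefore $1/(3e)$, which is smaller than the constant in~\eqref{eq: random}. In the coloring formulation, no divisibility assumption is needed.

\begin{cor}\label{cor: residues}
Fix $r\in\N$. If $G$ has $rk+s$ vertices with $0\leq s<k$, and $\Delta(G)<k$, then $\eq(G,k)\geq e^{-o(k)}\eq(rK_k+K_s,k)$.
\end{cor}

In Section~\ref{proportional} we prove the inequality behind these results. It is exact, and it holds for all values of its parameters.

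\begin{thm}\label{thm: entropy}
Let $r,d\in\N$, and let $G$ be a graph with $n\geq rd$ vertices and $\Delta(G)<d$. Then $G$ has a proportional independent $r$-set $S$ with
$$\Ent(S)\geq\sum_{i=0}^{r-1}\log\frac{n-id}{r-i}.$$
\end{thm}

By applying Theorem~\ref{thm: entropy} repeatedly, we obtain the right number of colorings of almost all of $G$. In Section~\ref{repair} we show that these can be completed with few changes unless $G$ has a set of $k$ vertices that is close to being a clique. In Section~\ref{matching} we remove such a set, count the ways to put it back using matchings, and finish by induction on $r$.

Our proof needs $r$ to be fixed, although Theorem~\ref{thm: entropy} does not. This suggests the following question.

\begin{ques}\label{ques: uniform}
Is $\eq(G,k)\geq(k!)^{n/k}e^{-o(n)}$ for every $n$-vertex graph $G$ with $\Delta(G)<k\leq n$, uniformly in $k$?
\end{ques}

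One can also ask for the corresponding extension of the result of~\cite{CK09} on Hamiltonian cycles.

\begin{ques}\label{ques: powers}
For fixed $r\geq3$, must an $n$-vertex graph with minimum degree at least $(1-1/r)n$ contain at least $(n/(er))^ne^{-o(n)}$ copies of the $(r-1)$st power of $C_n$?
\end{ques}

\section{Preliminary Results}\label{prelim}

From now on, asymptotic notation refers to $k\to\infty$ with $r$ and the constants $\alpha,\beta,\gamma,\eps,\zeta,\xi$ fixed. All estimates are uniform in $G$ and in the remaining parameters.

\subsection{Basic Results}

Suppose $G$ has $rk+s$ vertices, where $0<s<k$. An equitable $k$-coloring of $G+K_{k-s}$ consists of an equitable $k$-coloring of $G$ and a bijection from the added clique to the $k-s$ smaller classes. Hence,
\begin{equation}\label{eq: pad}
\eq(G+K_{k-s},k)=(k-s)!\,\eq(G,k).
\end{equation}
Also, the geometric mean of the $s$ largest members of $\{1,\ldots,k\}$ is at least $(k!)^{1/k}\geq k/e$. So, for $0\leq s\leq k$,
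\begin{equation}\label{eq: falling}
\frac{k!}{(k-s)!}\geq\left(\frac{k}{e}\right)^s.
\end{equation}

The next lemma is proved by a standard switching argument.

\begin{lem}\label{lem: matchings}
Suppose some edges of $K_{N,N}$ are forbidden, and each vertex is incident to at most $b\leq N/4$ of them. Then at least $N!\,e^{-2b}$ perfect matchings contain no forbidden edge.
\end{lem}

\begin{proof}
Delete the forbidden edges one at a time, and suppose $xy$ is the next to be deleted. Let $\mathcal{M}_1$ be the set of perfect matchings of the current graph that contain $xy$, and let $\mathcal{M}_0$ be the set of those that do not. Each $M\in\mathcal{M}_1$ has at least $N-1-2(b-1)\geq N/2$ other edges $x'y'$ such that $xy'$ and $x'y$ are both present. Replacing $xy$ and $x'y'$ with $xy'$ and $x'y$ produces a member of $\mathcal{M}_0$, from which $M$ and $x'y'$ can be recovered. Thus, $|\mathcal{M}_1|\leq(2/N)|\mathcal{M}_0|$, and the deletion divides the number of perfect matchings by at most $1+2/N\leq e^{2/N}$. There are at most $bN$ deletions.
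\end{proof}

\subsection{Tools from the Literature}

The \emph{entropy} of a random variable $Z$ with finite range is $\Ent(Z)=-\sum_z\Pr(Z=z)\log\Pr(Z=z)$. We use the chain rule and the fact that a variable with at most $M$ values has entropy at most $\log M$. We also use two concentration inequalities, both of which can be found in~\cite{M89}.

\begin{thm}[\cite{M89}]\label{thm: concentration}
Let $\lambda>0$.
\begin{enumerate}
\item[(i)] If $Y_0,\ldots,Y_m$ is a martingale with $|Y_i-Y_{i-1}|\leq c_i$ for each $i$, then $\Pr(Y_m-Y_0\geq\lambda)\leq\exp(-\lambda^2/(2\sum_i c_i^2))$.
\item[(ii)] If $Y$ is a function of $m$ independent variables, and changing one variable changes $Y$ by at most $c$, then $\Pr(|Y-\mathbb{E}Y|\geq\lambda)\leq2\exp(-2\lambda^2/(mc^2))$.
\end{enumerate}
\end{thm}

A set $Q$ of vertices is a \emph{$\gamma$-clique} if $\non(Q)\leq\gamma|Q|^2$, and its \emph{order} is $|Q|$. The following stability version of Theorem~\ref{thm: HS} is the complementary form of a result of Gan, Han, and Hu.

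\begin{thm}[{\cite[Theorem~2.2]{GH23}}]\label{thm: stability}
For every $r\geq3$ and $\gamma>0$ there are $\alpha>0$ and $m_0$ with the following property. If $m\geq m_0$, and $G$ is a graph on $rm$ vertices with $\Delta(G)\leq(1+\alpha)m$ and no $\gamma$-clique of order $m$, then $G$ has an equitable $m$-coloring.
\end{thm}

\subsection{An Upper Bound}

We now show that Theorem~\ref{thm: main} cannot be improved when $d$ divides $rk$ with a fixed quotient.

\begin{pro}\label{pro: sharp}
Fix integers $t\geq r\geq1$. If $td=rk$, then
$$\eq(tK_d,k)\leq e^{o(k)}(k!)^r\phi_r(d/k)^k.$$
\end{pro}

\begin{proof}
Each color appears on exactly $r$ of the $t$ cliques. Once these cliques have been chosen for every color, there are at most $d!$ ways to color each clique. By Stirling's formula,
$$\eq(tK_d,k)\leq\binom{t}{r}^k(d!)^t=\left(\binom{t}{r}d^r\right)^ke^{-rk+o(k)}.$$
The result follows since $\binom{t}{r}d^r=\prod_{i=0}^{r-1}\frac{rk-id}{r-i}=k^r\phi_r(d/k)$ and $(k/e)^k\leq k!$.
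\end{proof}

\section{Proportional Independent Sets and Partial Colorings}\label{proportional}

\subsection{The Entropy Bound}

In this subsection we carry out the construction described in the introduction. When $n>rd$, the rule $q(c)=\eta_q(c)/d$ has to be mixed with the uniform distribution.

\begin{customthm}{\bf \ref{thm: entropy}}
Let $r,d\in\N$, and let $G$ be a graph with $n\geq rd$ vertices and $\Delta(G)<d$. Then $G$ has a proportional independent $r$-set $S$ with
$$\Ent(S)\geq\sum_{i=0}^{r-1}\log\frac{n-id}{r-i}.$$
\end{customthm}

\begin{proof}
We use induction on $r$. When $r=1$, we take a uniformly random vertex. So, assume $r\geq2$. Choose a $d$-assignment $L$ with $N[v]\subseteq L(v)\subseteq V(G)$ for each $v$. Let $\theta=(r-1)d/(n-d)$, and note that $0<\theta\leq1$.

Consider the Markov chain on $V(G)$ that moves from $v$ to a uniformly random member of $L(v)$ with probability $\theta$, and otherwise moves to a uniformly random vertex. Like every finite Markov chain, it has a stationary distribution $q$. With $\eta_q(c)=\sum_{v:c\in L(v)}q(v)$, this means that
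\begin{equation}\label{eq: share}
q(c)=\theta\,\frac{\eta_q(c)}{d}+\frac{1-\theta}{n}\qquad\text{for each }c\in V(G).
\end{equation}

For each $v$, the graph $G-L(v)$ has $n-d\geq(r-1)d$ vertices. By the induction hypothesis, it has a proportional independent $(r-1)$-set $S_v$ with
\begin{equation}\label{eq: inductive}
\Ent(S_v)\geq\sum_{i=1}^{r-1}\log\frac{n-id}{r-i}.
\end{equation}
Choose a vertex $X$ according to $q$, independently of the sets $S_v$, and let $S=\{X\}\cup S_X$. Since $N[X]\subseteq L(X)$, the set $S$ is independent and has size $r$. By~\eqref{eq: share},
$$\Pr(c\in S)=q(c)+(1-\eta_q(c))\frac{r-1}{n-d}=q(c)+(1-\eta_q(c))\frac{\theta}{d}=\frac{1-\theta}{n}+\frac{\theta}{d}.$$
This does not depend on $c$, so it equals $r/n$. Thus, $S$ is a proportional independent $r$-set.

It remains to bound the entropy. Let $\mu$ be the distribution of $S$. For each $v$ with $q(v)>0$, let $\mu_v$ be the distribution of $S$ given $X=v$, and let $\mathcal{I}_v$ be the support of $\mu_v$. Every member of $\mathcal{I}_v$ contains $v$. So, by Jensen's inequality,
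$$\sum_{I\in\mathcal{I}_v}\mu_v(I)\log\frac{\mu_v(I)}{\mu(I)}\geq-\log\sum_{I\in\mathcal{I}_v}\mu(I)\geq-\log\Pr(v\in S)=\log\frac{n}{r}.$$
Multiplying by $q(v)$ and summing over $v$ gives $\Ent(S)-\sum_vq(v)\Ent(S_v)\geq\log(n/r)$. Together with~\eqref{eq: inductive}, this completes the proof.
\end{proof}

\subsection{Counting Drafts}

Let $G$ be an $n$-vertex graph. A \emph{draft} of $G$ is a proper coloring of some of its vertices with colors from $\{1,\ldots,k\}$ such that at most $k^{4/5}$ vertices are uncolored, at most $k^{4/5}$ classes are empty, and each nonempty class has size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. Let $\dr(G,k)$ denote the number of drafts.

We count drafts with a random process guided by a distribution of large entropy, a method that comes from~\cite{CK09} and~\cite{KS24}. In our setting the analysis is short. We can choose a new distribution at each step, and proportionality makes the rescaled degrees into martingales. Some added isolated vertices leave room for these martingales to fluctuate.

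\begin{lem}\label{lem: drafts}
If $G$ has $rk$ vertices and $\Delta(G)<d\leq k$, then
$$\dr(G,k)\geq e^{-o(k)}(k!)^r\phi_r(d/k)^k.$$
\end{lem}

\begin{proof}
Let $g=\lceil k^{3/4}\rceil$, $K=k+g$, and $\rho=(d+g)/K$. For $j\in\N$, let $d_j=\lceil\rho j\rceil$. Since $\rho\leq1$, we have $d_j\leq j$. Form $G^+$ by adding $rg$ isolated vertices to $G$, and let $U_K=V(G^+)$.

For $j=K,K-1,\ldots,g+1$, we do the following with the current set $U_j$, which has $rj$ vertices. If $|N[v]\cap U_j|>\rho j$ for some $v\in V(G^+)$, then the process \emph{fails} and stops. Otherwise, $\Delta(G^+[U_j])<d_j$. In this case Theorem~\ref{thm: entropy} provides a proportional independent $r$-set of $G^+[U_j]$ with entropy at least
$$h_j=\log\left(j^r\phi_r(d_j/j)\right)\geq0.$$
We fix one such distribution for each possible $U_j$, draw $S_j$ from it, and let $U_{j-1}=U_j-S_j$. After a failure, we take all remaining sets $S_j$ to be empty.

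We first bound the probability of failure. Fix $v$, and let $Y_j=|N[v]\cap U_j|/j$, where the sequence is held constant after a failure. If $S_j$ is drawn, then
$$Y_{j-1}-Y_j=\frac{Y_j-|N[v]\cap S_j|}{j-1}.$$
Each vertex of $U_j$ lies in $S_j$ with probability $1/j$, so this difference has conditional expectation zero. Its absolute value is at most $r/(j-1)$. Thus, $Y_K,Y_{K-1},\ldots,Y_g$ is a martingale for which the squares of these bounds sum to at most $2r^2/g$. Since $Y_K\leq\rho-g/K$, Theorem~\ref{thm: concentration}(i) and a union bound over $v$ show that the process fails with probability at most
$$rK\exp\left(-\frac{g^3}{4r^2K^2}\right)\leq k^{-2}$$
when $k$ is large.

Now, let $Z=(S_K,\ldots,S_{g+1})$, and let $M$ be the number of values of $Z$ in which the process does not fail. By the chain rule, $\Ent(Z)\geq(1-k^{-2})\sum_jh_j$. On the other hand, $Z$ has $e^{O(k\log k)}$ values in all. So, conditioning on whether the process fails gives $\Ent(Z)\leq\log2+\log M+k^{-2}\cdot O(k\log k)$. Since $\sum_jh_j=O(k\log k)$, we obtain $\log M\geq\sum_jh_j-O(1)$.

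The function $\log\phi_r$ has a bounded derivative on $[0,1]$, and for $g<j\leq K$ we have $|d_j/j-d/k|\leq g/K+1/g=O(k^{-1/4})$. Also, $\prod_{j=g+1}^Kj\geq k!$. Therefore,
$$\log M\geq r\log k!+k\log\phi_r(d/k)-O(k^{3/4}).$$

Finally, given one of these $M$ values, use its $k$ sets in order as color classes, and then erase every class that contains an added vertex. At most $rg$ classes are erased, and at most $r^2g$ vertices of $G$ are left uncolored. So, for large $k$ the result is a draft of $G$. Each draft arises in at most $(rK)^{r^2g}=e^{o(k)}$ ways, and the lemma follows.
\end{proof}

We will also need drafts when $k$ does not divide the order of $G$.

\begin{cor}\label{cor: drafts}
If $G$ has $n=rk+s$ vertices with $r\geq1$ and $0\leq s<k$, and $\Delta(G)<k$, then $\dr(G,k)\geq e^{-o(k)}(k/e)^n$.
\end{cor}

\begin{proof}
For $s=0$, apply Lemma~\ref{lem: drafts} with $d=k$. Suppose $s>0$. Every draft of $G+K_{k-s}$ restricts to a draft of $G$. It is determined by this restriction and an injection from the classes of size $r$ into the added clique, so each restriction arises at most $(k-s)!$ times. By Lemma~\ref{lem: drafts} with $r+1$ in place of $r$, we have $\dr(G,k)\geq e^{-o(k)}(k!)^{r+1}/(k-s)!$. Now apply~\eqref{eq: falling}.
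\end{proof}

\section{Repairing Partial Colorings}\label{repair}

We call $G$ \emph{repairable} if each of its drafts differs from some equitable $k$-coloring on at most $k^{19/20}$ vertices. If $G$ has $n=O(k)$ vertices, then at most $(n(k+1))^{k^{19/20}}=e^{o(k)}$ partial colorings are this close to any one coloring. Consequently,
\begin{equation}\label{eq: repair}
\eq(G,k)\geq e^{-o(k)}\dr(G,k)\qquad\text{whenever $G$ is repairable.}
\end{equation}

In this section we give two conditions under which $G$ is repairable. In both, the main step is to recolor the uncolored vertices together with a random sample of the classes.

\begin{lem}\label{lem: sample}
Suppose $G$ has $rk+s$ vertices with $0\leq s\leq k/2$. Let $f$ be a proper partial $k$-coloring of $G$ with $O(k^{4/5})$ uncolored vertices, in which exactly $s$ classes have size $r+1$ and all others have size $r$ or $0$. Let $U$ be the set of vertices outside the classes of size $r+1$, let $A_v\subseteq U$ for each $v\in V(G)$, and let $p=k^{-1/10}$. Then there is a set $R$, consisting of the uncolored vertices and some classes of size $r$, such that $|R|=rm$ for an integer $m=p(k-s)+o(pk)$, and for each $v$,
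$$|A_v\cap R|\leq p|A_v|+o(pk)\qquad\text{and}\qquad\non(A_v\cap R)\geq p^2\,\non(A_v)-o(p^2k^2).$$
Moreover, if $G[R]$ has an equitable $m$-coloring, then $f$ differs from an equitable $k$-coloring of $G$ on $O(k^{9/10})$ vertices.
\end{lem}

\begin{proof}
Select each class of size $r$ independently with probability $p$, and let $R$ consist of the selected classes and the uncolored vertices. There are exactly $r$ uncolored vertices for each empty class. So, $|R|=rm$, where $m$ is the number of classes that are empty or selected. An equitable $m$-coloring of $G[R]$ with the colors of these classes completes an equitable $k$-coloring of $G$, and it changes $f$ only on $R$.

We have $\mathbb{E}m=p(k-s)+O(k^{4/5})$ and $\mathbb{E}|A_v\cap R|\leq p|A_v|+O(k^{4/5})$. Any two vertices of $U$ lie in $R$ with probability at least $p^2$, so $\mathbb{E}\,\non(A_v\cap R)\geq p^2\,\non(A_v)$. Changing the decision for one class changes these three variables by $O(1)$, $O(1)$, and $O(k)$ respectively. By Theorem~\ref{thm: concentration}(ii), they deviate from their means by more than $k^{3/5}$, $k^{3/5}$, and $k^{8/5}$ respectively with probability $\exp(-\Omega(k^{1/5}))$. Since $pk=k^{9/10}$ and there are $O(k)$ vertices, a suitable $R$ exists.
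\end{proof}

\begin{lem}\label{lem: sparse}
Let $r\in\N$ and $\zeta>0$, and let $k$ be sufficiently large. If $G$ has $rk$ vertices and $\Delta(G)\leq(1-\zeta)k$, then $G$ is repairable.
\end{lem}

\begin{proof}
Given a draft, apply Lemma~\ref{lem: sample} with $s=0$ and $A_v=N(v)$. Then $\Delta(G[R])\leq(1-\zeta)pk+o(pk)<m$. So, $G[R]$ has an equitable $m$-coloring by Theorem~\ref{thm: HS}.
\end{proof}

\begin{lem}\label{lem: noclique}
For every $r\in\N$ and $\gamma>0$ there is a $\xi>0$ such that the following holds for sufficiently large $k$. If $G$ has $rk+s$ vertices with $0\leq s\leq\xi k$, $\Delta(G)<k$, and $G$ has no $\gamma$-clique of order $k$, then $G$ is repairable.
\end{lem}

\begin{proof}
We may assume $\gamma<1$. Choose $0<\xi\leq\gamma/(20(r+1))$. If $r\geq3$, we also require $2\xi\leq\alpha$, where $\alpha$ is given by Theorem~\ref{thm: stability} for $r$ and $\gamma/20$.

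Fix a draft, and call a class \emph{large} if it has size $r+1$. If there are $t$ empty classes and $u$ uncolored vertices, then there are $s+rt-u=s+O(k^{4/5})$ large classes. We first make this number exactly $s$. If there are too many large classes, we erase the extra ones.

Suppose there are too few. Then at least $rk-rs$ vertices lie outside the large classes. Among these, greedily choose an independent set $I$ of size $r-1$, and then a set $W$ of $k-rs$ vertices outside $\bigcup_{v\in I}N[v]$. If $W$ were a clique, then adding any $rs$ vertices to it would produce a set of order $k$ with at most $rsk\leq\gamma k^2$ nonadjacent pairs. So, $W$ contains two nonadjacent vertices, which extend $I$ to an independent set $I'$ of size $r+1$. Erase the classes that meet $I'$, and erase one more class of size $r$ if no class is empty. Then give $I'$ an unused color. This creates one more large class and changes $O(1)$ vertices.

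After $O(k^{4/5})$ changes, we have a partial coloring $f$ as in Lemma~\ref{lem: sample}. It now has some number $t=O(k^{4/5})$ of empty classes, and it has $rt$ uncolored vertices. We finish in three cases: (1) $r=1$, (2) $r=2$, and (3) $r\geq3$.

In case (1), we give each uncolored vertex its own unused color.

In case (2), it suffices to fill one empty class by changing $O(1)$ vertices and keeping the sizes of the other classes. This is immediate if two uncolored vertices are nonadjacent. Otherwise, let $x$ and $y$ be uncolored. Each has $2t-1$ uncolored neighbors, so together they send at most $2(k-2t)<2(k-t)$ edges to the $k-t$ nonempty classes. Thus, some nonempty class $C$ receives at most one of these edges. We may assume that $y$ has no neighbor in $C$, and we may choose $z\in C$ so that $x$ has no neighbor in $C-\{z\}$. Replace $C$ with $(C-\{z\})\cup\{x\}$, and give $\{y,z\}$ an unused color.

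In case (3), choose a $k$-assignment $L$ with $N[v]\subseteq L(v)\subseteq V(G)$, and apply Lemma~\ref{lem: sample} with $A_v=L(v)\cap U$. Since $L(v)$ is not a $\gamma$-clique and only $(r+1)s$ vertices lie outside $U$, we have $\non(A_v)\geq(\gamma-(r+1)\xi)k^2\geq0.95\gamma k^2$. So, for large $k$ and each $v$,
\begin{equation}\label{eq: inherit}
|L(v)\cap R|\leq(1+2\xi)m\qquad\text{and}\qquad\non(L(v)\cap R)\geq\gamma m^2/2.
\end{equation}
In particular, $\Delta(G[R])\leq(1+\alpha)m$.

Suppose $Q\subseteq R$ is a $(\gamma/20)$-clique of order $m$. Some $v\in Q$ is nonadjacent to at most $\gamma m/10$ other vertices of $Q$, so $|Q\cap L(v)|\geq(1-\gamma/10)m$. By~\eqref{eq: inherit}, at most $(\gamma/10+2\xi)m$ vertices of $L(v)\cap R$ lie outside $Q$. It follows that
$$\non(L(v)\cap R)\leq\frac{\gamma m^2}{20}+\left(\frac{\gamma}{10}+2\xi\right)m\cdot2m<\frac{\gamma m^2}{2},$$
which contradicts~\eqref{eq: inherit}. Therefore, Theorem~\ref{thm: stability} gives an equitable $m$-coloring of $G[R]$. In all three cases we have changed $O(k^{9/10})$ vertices.
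\end{proof}

\section{Completing the Count via Matchings}\label{matching}

\subsection{Removing a Near-Clique}

It remains to handle graphs that contain a $\gamma$-clique of order $k$. Treating such graphs separately is a familiar part of the stability method (see for example~\cite{AB24} and~\cite{GH23}). For our purpose, we must keep the exact bound on the maximum degree. We also cannot simply fix the colors of a small linear number of atypical vertices, since each of them would cost a factor of order $k$.

\begin{lem}\label{lem: reduce}
Let $r\in\N$, let $0<\beta\leq1/(100(r+1))$, and let $k$ be sufficiently large. Suppose $G$ has $n\leq(r+1)k$ vertices, $\Delta(G)<k$, and $G$ has a $(\beta^2/50)$-clique of order $k$. Then there is a graph $G'$ on $n'$ vertices such that $\Delta(G')<k$, $(1-\beta)k\leq n-n'\leq k$, and
$$\eq(G,k)\geq e^{-(2r+4)\beta k}\left(\frac{k}{e}\right)^{n-n'}\eq(G',k).$$
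Here we allow $n'=0$, in which case $\eq(G',k)=1$.
\end{lem}

\begin{proof}
Let $\gamma=\beta^2/50$, and let $Q_0$ be a $\gamma$-clique of order $k$. Since $\Delta(G)<k$, a vertex of $Q_0$ that is nonadjacent to $j$ other vertices of $Q_0$ has at most $j$ neighbors outside $Q_0$. So, at most $2\gamma k^2$ edges leave $Q_0$. Let $Q$ be the set of vertices of $G$ with at least $k/2$ neighbors in $Q_0$. Then $|Q_0-Q|\leq5\gamma k$ and $|Q-Q_0|\leq4\gamma k$. In particular, $|Q|$ differs from $k$ by at most $\beta k/10$.

Call an edge \emph{crossing} if it has exactly one end in $Q$. There are at most $2\gamma k^2+9\gamma k^2=11\gamma k^2$ crossing edges, and each vertex is incident to at most $k/2+5\gamma k\leq0.55k$ of them. Call a vertex \emph{exceptional} if it is incident to more than $\beta k$ crossing edges, and \emph{ordinary} otherwise. The number of exceptional vertices is at most $22\gamma k/\beta<\beta k/2$.

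Let $h=\max\{|Q|-k,0\}$. A pair of nonadjacent vertices of $Q$ is \emph{admissible} if at least one of them is ordinary, and a \emph{pairing} is a set of $h$ disjoint admissible pairs. We claim that there are at least $(k/20)^h$ pairings.

This is trivial if $h=0$, so suppose $h>0$. Every vertex of $Q$ is nonadjacent to at least $h$ other vertices of $Q$. Call it \emph{loose} if it is nonadjacent to more than $k/10$ of them. Fix a set $Z$ of $h$ loose vertices, or let $Z$ contain all loose vertices if there are fewer than $h$. Let $h'=h-|Z|$. If $h'>0$, then each vertex of $Q-Z$ is nonadjacent to between $h'$ and $k/10$ other vertices of $Q-Z$, and at least $0.9k$ vertices of $Q-Z$ are ordinary. So, $Q-Z$ contains at least $0.45h'k$ admissible pairs, each of which meets at most $k/5$ of them. We can therefore choose $h'$ disjoint admissible pairs in $Q-Z$ one after another, with at least $h'k/4$ options each time. This gives at least $(h'k/4)^{h'}/h'!\geq(k/4)^{h'}$ sets of $h'$ pairs. Whether or not $h'>0$, we then pair each vertex of $Z$ with an unused ordinary non-neighbor in $Q-Z$. There are at least $k/10-\beta k/2-2h\geq k/20$ options for each, which proves the claim.

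For each pairing $M$, we form a graph $G_M$ from $G-Q$. First, make the exceptional vertices outside $Q$ pairwise adjacent. Next, for each $\{x,y\}\in M$, add a new vertex adjacent to every vertex of $(N(x)\cup N(y))-Q$, and make the $h$ new vertices pairwise adjacent. A new vertex has degree at most $\beta k+0.55k+h<k$. An ordinary vertex outside $Q$ gains no more neighbors than it loses. An exceptional vertex outside $Q$ loses more than $\beta k$ neighbors and gains at most $\beta k/2+h\leq\beta k$. Thus, $\Delta(G_M)<k$. Each $G_M$ has $n'=n-|Q|+h$ vertices, so $n-n'=\min\{|Q|,k\}$. Let $G'$ be one of the graphs $G_M$ for which $\eq(G_M,k)$ is smallest.

Now, fix a pairing $M$ and an equitable $k$-coloring of $G_M$. Give both vertices of each pair in $M$ the color of the corresponding new vertex. Let $A$ be the set of unpaired vertices of $Q$, and let $a=|A|$. Then $a+h=n-n'$ and $(1-\beta/10)k\leq a\leq k$. We choose a set $B$ of $a$ colors. If $h>0$, then $B$ consists of the $k-h$ colors that do not appear on new vertices. If $h=0$, then $B$ consists of $a$ colors whose classes are smallest.

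Say that $(v,c)\in A\times B$ is \emph{forbidden} if $v$ has a neighbor of color $c$ outside $Q$. A perfect matching between $A$ and $B$ with no forbidden pair completes a proper coloring of $G$. This coloring is equitable. Indeed, if $h>0$, then every class has one more vertex than it had in $G_M$, and if $h=0$, then one vertex has been added to each of the $a$ smallest classes. Moreover, the coloring of $G$ determines $M$, the coloring of $G_M$, and the matching.

It remains to count these matchings. Let $b=(r+1)\beta k\leq k/100$. The class of a color in $B$ has at most $r+1$ vertices in $G_M$, and at most one of them is exceptional. Call the color exceptional if it has such a vertex, and ordinary otherwise. An ordinary member of $A\cup B$ lies in at most $b$ forbidden pairs, and an exceptional member lies in at most $0.55k+b$. The number $t$ of exceptional members of $A\cup B$ is less than $\beta k/2$.

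Match the exceptional members one at a time to ordinary partners. There are at least $a-0.55k-b-2t\geq k/3$ options each time. This leaves $a-t\geq4b$ ordinary members on each side. By Lemma~\ref{lem: matchings}, the total number of matchings is at least
$$\left(\frac{k}{3}\right)^t(a-t)!\,e^{-2b}\geq3^{-t}e^{-2b}e^{-k}k^a,$$
where we used $(a-t)!\geq k!/k^{k-a+t}\geq e^{-k}k^{a-t}$. Summing over all pairings and all colorings of $G_M$ gives
$$\eq(G,k)\geq20^{-h}\,3^{-t}e^{-2b}e^{-k}k^{n-n'}\eq(G',k).$$
Since $20^h3^t\leq e^{\beta k}$ and $k\leq n-n'+\beta k$, the lemma follows.
\end{proof}

\subsection{Proof of the Main Theorem}

Lemma~\ref{lem: reduce} may remove slightly fewer than $k$ vertices. For this reason, our induction includes graphs whose order is only close to a multiple of $k$.

\begin{pro}\label{pro: threshold}
For every integer $r\geq0$ and every $\eps>0$ there is a $\xi>0$ such that the following holds for sufficiently large $k$. If $G$ has $n$ vertices, $|n-rk|\leq\xi k$, and $\Delta(G)<k$, then $\eq(G,k)\geq e^{-\eps k}(k/e)^n$.
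\end{pro}

\begin{proof}
We use induction on $r$. When $r=0$, take $\xi=1$. Then $\eq(G,k)=k!/(k-n)!$, and~\eqref{eq: falling} gives the result.

Suppose $r\geq1$, and let $\xi'$ be the constant for $r-1$ and $\eps/4$. Choose $\beta$ as in Lemma~\ref{lem: reduce} so that $\beta\leq\xi'/2$ and $(2r+4)\beta\leq\eps/4$. Let $\gamma=\beta^2/50$. Then choose $0<\xi\leq\min\{\xi'/2,\eps/2,1/2\}$ small enough for Lemma~\ref{lem: noclique}.

First, suppose $rk\leq n\leq(r+\xi)k$. We will prove the stronger bound
\begin{equation}\label{eq: half}
\eq(G,k)\geq e^{-\eps k/2}(k/e)^n.
\end{equation}
If $G$ has no $\gamma$-clique of order $k$, then $G$ is repairable by Lemma~\ref{lem: noclique}. In this case~\eqref{eq: half} follows from~\eqref{eq: repair} and Corollary~\ref{cor: drafts}. Otherwise, let $G'$ be the graph given by Lemma~\ref{lem: reduce}. We have $|n'-(r-1)k|\leq(\xi+\beta)k\leq\xi'k$. So, $\eq(G',k)\geq e^{-\eps k/4}(k/e)^{n'}$ by the induction hypothesis, and~\eqref{eq: half} follows again.

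Now, suppose $n=rk-j$ with $0<j\leq\xi k$. Applying~\eqref{eq: half} to $G+K_j$ and using~\eqref{eq: pad}, we obtain
$$\eq(G,k)=\frac{\eq(G+K_j,k)}{j!}\geq\frac{e^{-\eps k/2}(k/e)^{n+j}}{k^j}=e^{-\eps k/2-j}\left(\frac{k}{e}\right)^n.$$
Since $j\leq\eps k/2$, the proof is complete.
\end{proof}

Everything needed for Theorem~\ref{thm: main} is now in place.

\begin{customthm}{\bf \ref{thm: main}}
For every $r\in\N$ and $\eps>0$ there is a $k_0$ with the following property. If $k\geq k_0$ and $d\leq k$ are positive integers, and $G$ is a graph on $rk$ vertices with $\Delta(G)<d$, then
$$\eq(G,k)\geq e^{-\eps k}\,(k!)^r\,\phi_r(d/k)^k.$$
\end{customthm}

\begin{proof}
Since $\phi_r$ is continuous and $\phi_r(1)=1$, there is a $\zeta\in(0,1)$ such that $\phi_r(x)\leq e^{\eps/3}$ whenever $1-\zeta\leq x\leq1$. If $d\leq(1-\zeta)k$, then $G$ is repairable by Lemma~\ref{lem: sparse}, and the result follows from~\eqref{eq: repair} and Lemma~\ref{lem: drafts}. Otherwise, $\phi_r(d/k)^k\leq e^{\eps k/3}$. For large $k$ we also have $(k!)^r\leq e^{\eps k/3}(k/e)^{rk}$. So, the result follows from Proposition~\ref{pro: threshold} with $\eps/3$ in place of $\eps$.
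\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: factors}]
Let $k=n/r$ and $d=n/t$. If a graph has minimum degree at least $n-d$, then its complement has maximum degree less than $d$. By Theorem~\ref{thm: main}, the graph has at least $e^{-o(n)}(k!)^{r-1}\phi_r(d/k)^k$ different $K_r$-factors. The balanced complete $t$-partite graph is the complement of $tK_d$, so by Proposition~\ref{pro: sharp} it meets this bound up to a factor of $e^{o(n)}$. For $t=r$, we have $\phi_r(d/k)=1$ and $(k!)^{r-1}=((1+o(1))n/(er))^{(r-1)n/r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: residues}]
We have $\eq(rK_k+K_s,k)=(k!)^{r+1}/(k-s)!$. If $s=0$, apply Theorem~\ref{thm: main} to $G$ with $d=k$. If $s>0$, apply it to $G+K_{k-s}$ with $r+1$ in place of $r$, and use~\eqref{eq: pad}.
\end{proof}

\end{document}
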